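\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsthm}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\bd}{\mathbf d}
\newcommand{\bz}{\mathbf z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Dlow}{\underline D}

\begin{document}

\title{Vector Gaussian Rate-Distortion-Perception Coding with Limited Common
Randomness: A Short Proof of the Optimal Allocation and of Approximate Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Shao, Li, Qian, Chen, and Xia recently determined how rate and common
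randomness (CR) should be divided among the eigenmodes of a Gaussian vector under
squared-error distortion and a Wasserstein-2 perception constraint. They also showed
that a greedy allocation, chosen without knowledge of the perception threshold, is
nearly optimal. Its excess distortion is at most $2\rho^*\approx0.2897$ times the
total variance, and the optimal distortion is at least $\eta^*\approx0.7517$ times
the greedy one. We give a short proof of these results, including the sharpness of
both constants. First, completing a square turns the optimal allocation into two
classical reverse waterfilling solutions. Second, a tangent inequality and a sign
comparison show that perfect realism with unlimited CR is the worst case for the
greedy allocation. Finally, both constants follow from the fact that one explicit
scalar function has a strictly convex derivative.
\end{abstract}

\section{Introduction}
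\IEEEPARstart{L}{ossy} compression is often expected to produce outputs that look
like the source, in addition to being close to it. Rate-distortion-perception (RDP)
theory \cite{blau} models this demand by bounding a distance between the laws of the
source and the reconstruction. When the bound is imposed on whole blocks, the least
distortion $D(R,C,P)$ depends on the communication rate $R$, the rate $C$ of the
available common randomness (CR), and the perception threshold $P$.

\subsection{Motivation and Challenges}
For a Gaussian vector with covariance $\Gamma$, the function $D(R,C,P)$ is the value
of an allocation problem over the eigenmodes \cite{qu}. Wang et al.\ \cite{wang}
solved this problem. They also proved that a greedy allocation, which does not depend
on $P$, achieves a distortion $\tilde D$ with
\begin{equation}\label{eq:intro}
 \tilde D-D\le2\rho^*\tr(\Gamma),\qquad D/\tilde D\ge\eta^*,
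\end{equation}
where $2\rho^*\approx0.2897$ and $\eta^*\approx0.7517$ cannot be improved.

Their proofs occupy most of the twenty-two appendices of \cite{wang}. The optimal
allocation is found through an auxiliary program, whose boundary points need separate
treatment. The worst values of $C$ and $P$ are located by three monotonicity lemmas,
each obtained by differentiating an optimal value. The constant $\rho^*$ then
requires a second-derivative analysis in $R$, a reduction to two distinct
eigenvalues, a compactness argument, and a second Karush--Kuhn--Tucker (KKT) system.
The aim of this paper is to reach the same conclusions without these steps.

\subsection{Related Work}
Saldi et al.\ \cite{saldi} and Wagner \cite{wagner} quantified the value of limited
CR when the output law is prescribed. Freirich et al.\ \cite{freirich} found the best
decoder for a given representation under a Wasserstein-2 constraint. Building on
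these works, Qu et al.\ \cite{qu} proved the coding theorem that we take as our
starting point. For unlimited CR, Zhang et al.\ \cite{zhang} showed that one
representation of a scalar Gaussian source serves all perception levels, and the
vector problem was studied by Serra et al.\ \cite{serra} and Qian et al.\
\cite{qian}. Exact universality can fail for vectors \cite{qu}, although Hussein et
al.\ \cite{hussein} remarked that the loss appears to be small.

The closest work is \cite{wang}, which contains the only earlier proof of
\eqref{eq:intro} that we know. The theorems and constants below are due to its
authors. So are several ingredients that we reuse and prove again: the scalar
function that defines the constants, the use of a fixed multiplier to bound the loss
mode by mode (their Appendices N and V, for the ratio), the single sign change between
the optimal and greedy rates (Appendix Q), and the extremal spectra with two levels
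(Appendices K and N). Replacing the perception penalty by a weighted sum of quadratic
errors appears in \cite[Appendix A]{wang} and in Zou et al.\ \cite{zou}. Two further
devices are classical. The auxiliary weight in Appendix~\ref{app:lagrangian} is of the
kind used in half-quadratic minimization \cite{geman}, and the last step of
Appendix~\ref{app:cr} is a Chebyshev-type sum inequality \cite{hlp}.

\subsection{Main Contributions}
We prove Theorems 1--5 and Corollaries 9 and 11 of \cite{wang} in full, without
appealing to any statement of that paper. The simplifications are the following.
\begin{itemize}
\item \emph{Optimal allocation.} A weighted arithmetic-geometric mean inequality
 splits the Lagrangian into two classical reverse waterfilling problems. The cubic
 equation of \cite{wang} is the condition for equality. Active and inactive modes are
 covered by the same computation.
\item \emph{Worst case of CR and perception.} We take the tangent to the penalty at
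 the greedy allocation, and we let the greedy scheme borrow the optimal CR allocation.
 These two comparisons replace the three monotonicity lemmas. No optimal value of the
 allocation problem is differentiated.
\item \emph{Sharp constants.} After normalization, the loss of a mode is a function
 on $[0,1]$ whose derivative is strictly convex and so has at most two zeros. This
 gives both constants, and one construction shows that both are sharp. No
 optimization over rates or spectra is needed.
\end{itemize}
Corollaries 8 and 10 of \cite{wang}, which locate the worst rate for a fixed spectrum,
play no role in this proof and are not reproved.

Section~\ref{sec:problem} states the allocation problem, and Section~\ref{sec:exact}
solves it. Section~\ref{sec:greedy} proves \eqref{eq:intro} and its sharpness.
Section~\ref{sec:conclusion} gives closing remarks.

Notation: We write $(a)_+=\max\{a,0\}$ and $\log^+a=(\log a)_+$. The logarithm $\log$
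is binary, $\ln$ is natural, and $\arsinh a=\ln(a+\sqrt{1+a^2})$. Sums over $\ell$ run
from $1$ to $L$.

\section{Problem Formulation}\label{sec:problem}
The source is i.i.d.\ with law $\mathcal N(0,\Gamma)$, where, after a rotation,
$\Gamma=\operatorname{diag}(\gamma_1,\dots,\gamma_L)\succ0$. A stochastic encoder and
decoder share a uniform seed that is independent of the source. The quantity
$D(R,C,P)$ is the infimum of $\frac1n\mathbb E\|X^n-\hat X^n\|^2$ over all codes of
any length $n$ with at most $2^{nR}$ messages, at most $2^{nC}$ seed values, and
$\frac1nW_2^2(p_{X^n},p_{\hat X^n})\le P$. Here $W_2$ is the Wasserstein-2 distance.

An allocation gives mode $\ell$ two rates $r_\ell,r'_\ell\ge0$. We describe it by
$\bz=(\bd,\bd')\in(0,1]^{2L}$, where
\begin{equation}
 d_\ell=2^{-2r_\ell},\qquad d'_\ell=2^{-2r'_\ell},\qquad
 u_\ell=\sqrt{1-d_\ell},\qquad v_\ell=\sqrt{1-d'_\ell}.
\end{equation}
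A hat or tilde on $\bz$ carries over to all these symbols. The vectors of total rate
at most $B$ form the compact convex set
$\cS(B)=\{\bd\in(0,1]^L:\sum_\ell\ln d_\ell\ge-2B\ln2\}$. Put
$\cZ=\cS(R)\times\cS(R+C)$ and
\begin{align}
 G(\bd)&=\sum_\ell\gamma_\ell d_\ell,\qquad
 \Psi(\bz)=\sum_\ell\gamma_\ell u_\ell v_\ell,\qquad
 \pi(t)=\bigl[(\sqrt t-\sqrt P)_+\bigr]^2,\\
 W(\bz)&=2\tr(\Gamma)-G(\bd)-2\Psi(\bz)
 =\sum_\ell\gamma_\ell\bigl[(u_\ell-v_\ell)^2+d'_\ell\bigr]>0.\label{eq:W}
\end{align}
As in \cite{wang}, we start from the following coding theorem.

\begin{proposition}[{\cite[Theorem 3]{qu}}]\label{prop:qu}
For $R,C,P\ge0$,
\begin{equation}
 D(R,C,P)=\min_{\bz\in\cZ}J(\bz),\qquad J(\bz)\triangleq G(\bd)+\pi(W(\bz)).
\end{equation}
\end{proposition}

If $R=0$, then $J$ is constant on $\cZ$ and every allocation is optimal. From now on,
$R>0$ and $0\le C<\infty$.

The function $W$ is convex because the geometric mean is concave. On $t>0$, the
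derivative $\pi'(t)=(1-\sqrt{P/t})_+$ is continuous and nondecreasing, with values in
$[0,1]$. For $\mu\in[0,1]$, define the convex function
\begin{equation}\label{eq:F}
 F_\mu(\bz)\triangleq G(\bd)+\mu W(\bz)
 =(1-\mu)G(\bd)+2\mu\bigl(\tr(\Gamma)-\Psi(\bz)\bigr).
\end{equation}

\begin{lemma}[Tangent Inequality]\label{lem:tangent}
Let $\hat\bz\in\cZ$ and $\mu=\pi'(W(\hat\bz))$. Then
\begin{equation}\label{eq:tangent}
 J(\bz)-J(\hat\bz)\ge F_\mu(\bz)-F_\mu(\hat\bz),\qquad\bz\in\cZ.
\end{equation}
If $\hat\bz$ minimizes $J$ on $\cZ$, it also minimizes $F_\mu$ on $\cZ$.
\end{lemma}
\begin{IEEEproof}
Eq.~\eqref{eq:tangent} says that the convex function $\pi$ lies above its tangent.
Suppose that $\hat\bz$ minimizes $J$. Since $W$ is convex and $\pi$ is nondecreasing,
for $\epsilon\in[0,1]$,
\[
 J(\hat\bz)\le J\bigl((1-\epsilon)\hat\bz+\epsilon\bz\bigr)
 \le(1-\epsilon)G(\hat\bd)+\epsilon G(\bd)
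 +\pi\bigl((1-\epsilon)W(\hat\bz)+\epsilon W(\bz)\bigr).
\]
Equality holds at $\epsilon=0$. Hence the derivative of the right side at that point,
which is $F_\mu(\bz)-F_\mu(\hat\bz)$, is nonnegative.
\end{IEEEproof}

\section{Exact Characterization of the Optimal Allocation}\label{sec:exact}
We first find the values of $P$ for which the penalty matters, and then solve the
problem for those values.

\subsection{Threshold for an Active Perception Constraint}
One scalar maximization will be used several times. Let
$\delta(t)\triangleq2/(1+\sqrt{1+t^2})$.

\begin{lemma}[Square-Root Allocation]\label{lem:sqrt}
For $y\ge0$ and $b>0$, the unique maximizer of $y\sqrt{1-d}+b\ln d$ on $(0,1]$ is
$d=\delta(y/b)$, and there $y\sqrt{1-d}=\sqrt{y^2+b^2}-b$. Consequently, if
$y_\ell\ge0$ and the vector with entries $\delta(y_\ell/b)$ has total rate exactly
$B$, then it maximizes $\sum_\ell y_\ell\sqrt{1-d_\ell}$ on $\cS(B)$.
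\end{lemma}
\begin{IEEEproof}
The case $y=0$ is clear. For $y>0$, the function is strictly concave, and it is
stationary where $yd=2b\sqrt{1-d}$. Solving this quadratic gives both formulas. For
the last claim, sum over $\ell$ and use $\sum_\ell\ln d_\ell\ge-2B\ln2$.
\end{IEEEproof}

\begin{definition}[Greedy Allocation]\label{def:greedy}
Let $\tilde\bz=(\tilde\bd,\tilde\bd')$ be given by
\begin{equation}
 \tilde d_\ell=\min\{1,\alpha/\gamma_\ell\},\qquad
 \tilde d'_\ell=\delta\bigl(\sqrt\beta\,\gamma_\ell\tilde u_\ell\bigr),
\end{equation}
where $\alpha,\beta>0$ are the unique values for which the total rates are $R$ and
$R+C$, respectively. Set
$\Dlow\triangleq G(\tilde\bd)=\sum_\ell\min\{\alpha,\gamma_\ell\}$ and
$\tilde P\triangleq W(\tilde\bz)$.
\end{definition}

The vector $\tilde\bd$ is the classical reverse waterfilling solution \cite{cover}. It
is the unique minimizer of $G$ on $\cS(R)$, since $\tilde d_\ell$ uniquely minimizes
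$\gamma_\ell d-\alpha\ln d$ on $(0,1]$. Lemma~\ref{lem:sqrt} with
$y_\ell=\gamma_\ell\tilde u_\ell$ gives
\begin{equation}\label{eq:second}
 \Psi(\tilde\bd,\bd')\le\Psi(\tilde\bz),\quad\text{equivalently}\quad
 W(\tilde\bd,\bd')\ge\tilde P,\qquad\bd'\in\cS(R+C).
\end{equation}
The choice $\bd'=\tilde\bd$ in \eqref{eq:second}, together with \eqref{eq:W}, shows that
\begin{equation}\label{eq:PD}
 0<\tilde P\le\Dlow.
\end{equation}

\begin{theorem}[Perception Threshold]\label{thm:threshold}
If $P\ge\tilde P$, then $\tilde\bz$ is optimal and $D(R,C,P)=\Dlow$. If $P<\tilde P$,
then every optimal $\hat\bz$ has $W(\hat\bz)>P$. In that case $D(R,C,P)>\Dlow$, and
removing $(\cdot)_+$ from $J$ does not change the minimum.
\end{theorem}
\begin{IEEEproof}
We always have $J\ge\Dlow$ on $\cZ$, and $J(\tilde\bz)=\Dlow$ when $P\ge\tilde P$. If
an optimal $\hat\bz$ has $W(\hat\bz)\le P$, then it minimizes $F_0=G$ by
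Lemma~\ref{lem:tangent}. So $\hat\bd=\tilde\bd$, and \eqref{eq:second} gives
$P\ge\tilde P$. Finally, removing $(\cdot)_+$ never lowers $J$, and it has no effect
where $W>P$.
\end{IEEEproof}

\subsection{Optimal Solution in the Active Regime}
The solution is expressed through the following parameters, taken from \cite{wang}.

\begin{definition}[Cutoff and Weights]\label{def:w}
For $\mu\in(0,1]$ and $\nu,\nu'>0$, let $\varpi$ be the positive root of
$\mu^2\varpi^2+(1-\mu)\nu'\varpi=\nu\nu'$. Call mode $\ell$ \emph{active} if
$\gamma_\ell>\varpi$. For an active mode, let $\hat w_\ell$ be the root in
$(0,\mu^2\gamma_\ell/\nu')$ of
\begin{equation}\label{eq:cubic}
 w^3+\Bigl(1-\mu+\frac{\nu'-\nu}{\gamma_\ell}\Bigr)w^2
 +\Bigl(\frac{(1-\mu)\nu'}{\gamma_\ell}-\mu^2\Bigr)w-\mu^2(1-\mu)=0.
\end{equation}
For an inactive mode, let $\hat w_\ell=\mu^2\gamma_\ell/\nu'$.
\end{definition}

\begin{lemma}[Minimizer of the Lagrangian]\label{lem:lagrangian}
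The root in Definition~\ref{def:w} exists and is unique. The function
\begin{equation}
 \mathcal L(\bz)\triangleq F_\mu(\bz)-\nu\sum_\ell\ln d_\ell-\nu'\sum_\ell\ln d'_\ell
\end{equation}
has exactly one minimizer $\hat\bz$ on $(0,1]^{2L}$. It satisfies
\begin{equation}\label{eq:dhat}
 \hat d_\ell=\min\Bigl\{1,\frac{\nu}{\gamma_\ell(1-\mu+\hat w_\ell)}\Bigr\},\qquad
 \hat d'_\ell=\frac{\nu'\hat w_\ell}{\mu^2\gamma_\ell},\qquad
 \hat w_\ell\hat u_\ell=\mu\hat v_\ell.
\end{equation}
Both rates are positive on active modes, and both are zero on inactive modes.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:lagrangian}.
\end{IEEEproof}

\begin{theorem}[Optimal Allocation]\label{thm:optimal}
Let $0\le P<\tilde P$. The optimal allocation is unique and is given by
\begin{equation}\label{eq:rhat}
 \hat r_\ell=\frac12\log\frac{\gamma_\ell\hat w_\ell^2}
 {\gamma_\ell\hat w_\ell^2+\nu'\hat w_\ell-\mu^2\gamma_\ell},\qquad
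 \hat r'_\ell=\frac12\log\frac{\mu^2\gamma_\ell}{\nu'\hat w_\ell},
\end{equation}
where $(\mu,\nu,\nu')$ is the unique solution in $(0,1]\times(0,\infty)^2$ of
\begin{equation}\label{eq:system}
 (1-\mu)^2\sum_\ell\Bigl[\gamma_\ell\Bigl(1-\frac{\mu}{\hat w_\ell}\Bigr)^2
 +\frac{2\nu'}{\mu}-\frac{\nu'}{\hat w_\ell}\Bigr]=P,\qquad
 \sum_\ell\hat r_\ell=R,\qquad\sum_\ell\hat r'_\ell=R+C.
\end{equation}
This allocation is the point $\hat\bz$ of Lemma~\ref{lem:lagrangian}, and
$\mu=\pi'(W(\hat\bz))$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:optimal}.
\end{IEEEproof}

\begin{remark}
By \eqref{eq:dhat}, the rates $\hat r_\ell$ are classical reverse waterfilling for the
variances $\gamma_\ell(1-\mu+\hat w_\ell)$ at level $\nu$. The rates $\hat r'_\ell$
are the same rule for the variances $\mu^2\gamma_\ell/\hat w_\ell$ at level $\nu'$.
\end{remark}

\section{Approximate Universality of the Greedy Allocation}\label{sec:greedy}
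The allocation $\tilde\bz$ is feasible and does not depend on $P$. It therefore gives
the upper bound
\begin{equation}
 \tilde D(R,C,P)\triangleq J(\tilde\bz)=\Dlow+\pi(\tilde P)\ge D(R,C,P).
\end{equation}
We abbreviate the two sides as $\tilde D$ and $D$. They agree when $P\ge\tilde P$.
They also agree when $C=0$, because then $W(\bz)\ge G(\bd')\ge\Dlow\ge\tilde P$ on
$\cZ$, so that $\tilde\bz$ minimizes both $G$ and $W$.

The general comparison involves two quantities that depend only on $R$ and $\Gamma$:
\begin{equation}\label{eq:UV}
 U\triangleq2\max_{\bd\in\cS(R)}\sum_\ell\gamma_\ell(u_\ell-\tilde u_\ell)\ge0,\qquad
 V\triangleq2\sum_\ell\gamma_\ell(1-\tilde u_\ell)>0.
\end{equation}
Let $\nu_2>0$ solve $\sum_\ell\log\bigl(1+\sqrt{1+\gamma_\ell^2/\nu_2^2}\bigr)=2R+L$.
Lemma~\ref{lem:sqrt} with $y_\ell=\gamma_\ell$ and $b=\nu_2$ gives
\begin{equation}
 U=2\sum_\ell\Bigl(\sqrt{\gamma_\ell^2+\nu_2^2}-\nu_2
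 -\sqrt{\gamma_\ell(\gamma_\ell-\alpha)_+}\Bigr),\qquad
 V=2\sum_\ell\Bigl(\gamma_\ell-\sqrt{\gamma_\ell(\gamma_\ell-\alpha)_+}\Bigr).
\end{equation}
Thus $U$ and $1-U/V$ are the functions $U(R,\Gamma)$ and $L(R,\Gamma)$ of \cite{wang}.

For $P=0$ we have $J=2(\tr(\Gamma)-\Psi)$. As $C\to\infty$, spreading the budget $R+C$
evenly sends every $v_\ell$ to its upper bound $1$. Hence
\begin{equation}\label{eq:limit}
 \lim_{C\to\infty}\tilde D(R,C,0)=V,\qquad\lim_{C\to\infty}D(R,C,0)=V-U.
\end{equation}
The next lemma shows that no finite $C$ gives a larger gap at $P=0$.

\begin{lemma}[Comparison with Unlimited CR]\label{lem:cr}
Every $\bz\in\cZ$ satisfies $\Psi(\bz)-\Psi(\tilde\bz)\le U/2$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:cr}.
\end{IEEEproof}

\subsection{Gap between the Greedy and Optimal Distortions}

\begin{theorem}[Gap for Given $R$ and $\Gamma$]\label{thm:gap}
Let $\lambda=\pi'(\tilde P)\in[0,1]$. For all $C,P\ge0$,
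\begin{equation}
 0\le\tilde D-D\le\lambda U\le U.
\end{equation}
The value $U$ is approached when $P=0$ and $C\to\infty$.
\end{theorem}
\begin{IEEEproof}
For any $\bz\in\cZ$,
\[
 \tilde D-J(\bz)\overset{(a)}{\le}F_\lambda(\tilde\bz)-F_\lambda(\bz)
 =(1-\lambda)\bigl(\Dlow-G(\bd)\bigr)+2\lambda\bigl(\Psi(\bz)-\Psi(\tilde\bz)\bigr)
 \overset{(b)}{\le}\lambda U.
\]
Step $(a)$ is \eqref{eq:tangent} at the point $\tilde\bz$. Step $(b)$ uses
$G(\bd)\ge\Dlow$ and Lemma~\ref{lem:cr}. The last claim follows from \eqref{eq:limit}.
\end{IEEEproof}

To remove the dependence on $R$ and $\Gamma$, we bound $U$ one mode at a time. For
$s>0$ and $0<x\le1$, define
\begin{equation}\label{eq:qdef}
 q_s(x)\triangleq\max_{0<d\le1}\Bigl\{\sqrt{1-d}-\sqrt{1-x}+sx\ln\frac dx\Bigr\},\qquad
 m_s(x)\triangleq\ln(2s)-\arsinh(sx).
\end{equation}
By Lemma~\ref{lem:sqrt}, the unique maximizer is $d=\delta(1/(sx))=xe^{m_s(x)}$.
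Therefore
\begin{equation}\label{eq:q}
 q_s(x)=\sqrt{1+s^2x^2}-sx-\sqrt{1-x}+sx\,m_s(x),
\end{equation}
which extends continuously to $q_s(0)=0$. Differentiating \eqref{eq:q} gives
\begin{equation}\label{eq:qprime}
 q_s'(x)=\frac1{2\sqrt{1-x}}-s+s\,m_s(x),\qquad
 \frac{\partial q_s(x)}{\partial s}=x\,m_s(x).
\end{equation}
Three properties follow at once.
\begin{enumerate}
\item[(Q1)] The derivative $q_s'$ is strictly convex on $[0,1)$, because
 $(1-x)^{-1/2}$ is strictly convex and $\arsinh$ is concave on $[0,\infty)$.
\item[(Q2)] Put $\bar x_s\triangleq1-1/(4s^2)$. Since $\sinh(\ln(2s))=s\bar x_s$, the
 sign of $m_s(x)$ is that of $\bar x_s-x$. The choice $d=x$ in \eqref{eq:qdef} has
 value zero, so $q_s\ge0$ on $(0,1]$, with equality exactly when $x=\bar x_s$.
\item[(Q3)] Put $h(s)\triangleq q_s(1)$. Since $m_s(1)<0$, the function $h$ is strictly
 decreasing and $0<h(s)<\sqrt{1+s^2}-s<1$. In particular, $h(s)\to0$ as $s\to\infty$.
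\end{enumerate}

\begin{lemma}[Mode-wise Bound and Its Tightness]\label{lem:mode}
For every $R$, $\Gamma$, and $s>0$,
\begin{equation}\label{eq:upper}
 U\le2\sum_\ell\gamma_\ell q_s(\tilde d_\ell).
\end{equation}
Conversely, let $s>1/2$ and $0<x<\bar x_s$, let $n$ be a positive integer, and put
$k=\lceil-n\,m_s(1)/m_s(x)\rceil$. Consider the source with $k$ variances equal to
$1/x$ and $n$ variances equal to $1$, at rate $R=\frac k2\log\frac1x$. On these two
groups $\tilde d_\ell$ equals $x$ and $1$, respectively, and
\begin{equation}\label{eq:lower}
 U\ge2\sum_\ell\gamma_\ell q_s(\tilde d_\ell)-2s\ln(2s).
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:mode}.
\end{IEEEproof}

\begin{corollary}[Sharp Universal Gap]\label{cor:gap}
The equations
\begin{equation}\label{eq:rho}
 q_s'(x)=0,\qquad q_s(x)=h(s)
\end{equation}
have exactly one solution $(s^*,x^*)$ in $(0,\infty)\times(0,1)$. With
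$\rho^*\triangleq h(s^*)$, we have
\begin{equation}
 0\le\tilde D-D\le2\rho^*\tr(\Gamma)
\end{equation}
for all $\Gamma$, $R$, $C$, and $P$. The constant is approached by sources of any
prescribed trace.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:gap}.
\end{IEEEproof}

For $\gamma\ge1$, the function $\varphi$ of \cite{wang} is
$\varphi(s,\gamma)=\gamma q_s(1/\gamma)$. With $x=1/\gamma$, Eq.~\eqref{eq:rho} reads
$\partial\varphi/\partial\gamma=\varphi/\gamma=\varphi(s,1)$, which is the system that
defines $\rho^*$ there. Numerically, $s^*\approx1.6556$, $1/x^*\approx2.714$, and
$2\rho^*\approx0.2897$. The proofs do not use these values.

\subsection{Ratio of the Optimal and Greedy Distortions}
The factor $\lambda$ in Theorem~\ref{thm:gap} also controls the ratio.

\begin{theorem}[Ratio for Given $R$ and $\Gamma$]\label{thm:ratio}
For all $C,P\ge0$,
\begin{equation}
 1-U/V\le D/\tilde D\le1.
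\end{equation}
The lower bound is approached when $P=0$ and $C\to\infty$.
\end{theorem}
\begin{IEEEproof}
Since $\pi(\tilde P)=\lambda^2\tilde P$,
\[
 \tilde D=\lambda(\Dlow+\tilde P)+(1-\lambda)(\Dlow-\lambda\tilde P)
 \overset{(a)}{\ge}\lambda(\Dlow+\tilde P)
 =2\lambda\bigl(\tr(\Gamma)-\Psi(\tilde\bz)\bigr)
 \overset{(b)}{\ge}\lambda V.
\]
Step $(a)$ uses \eqref{eq:PD}, and step $(b)$ uses $\tilde v_\ell\le1$.
Theorem~\ref{thm:gap} now gives $\tilde D-D\le\lambda U\le(U/V)\tilde D$. The last
claim follows from \eqref{eq:limit}.
\end{IEEEproof}

\begin{corollary}[Sharp Universal Ratio]\label{cor:ratio}
The equation
\begin{equation}\label{eq:eta}
 s\ln\bigl(2s^2+2s\sqrt{1+s^2}\bigr)=\sqrt{1+s^2}+s-1
\end{equation}
has exactly one root $s_0>1/2$. With $\eta^*\triangleq2s_0(1-\ln(2s_0))$, we have
\begin{equation}
 \eta^*\le D/\tilde D\le1
\end{equation}
for all $\Gamma$, $R$, $C$, and $P$. The constant $\eta^*$ is approached by sources of
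any prescribed trace.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:ratio}.
\end{IEEEproof}

Numerically, $s_0\approx0.8916$ and $\eta^*\approx0.7517$.

\section{Conclusion}\label{sec:conclusion}
We have given a short proof of the optimal allocation and the sharp universality
bounds of \cite{wang}. Once the penalty is linearized and a square is completed, the
allocation problem becomes a pair of classical reverse waterfilling problems. Two
direct comparisons reduce the loss of the greedy allocation to the case of perfect
realism and unlimited CR. In that case, the additive and multiplicative constants both
come from the convexity of the derivative $q_s'$.

\appendices

\section{Proof of Lemma~\ref{lem:lagrangian}}\label{app:lagrangian}
The function $\mathcal L$ is a sum over modes, so we fix one mode and drop its index.
For any $w>0$, we have $2\mu uv\le wu^2+\mu^2v^2/w$, with equality if and only if
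$wu=\mu v$. Up to an additive constant, the contribution of the mode is therefore
\begin{align}
 &\gamma\bigl[(1-\mu)d-2\mu uv\bigr]-\nu\ln d-\nu'\ln d'\nonumber\\
 &\qquad\ge\bigl[\gamma(1-\mu+w)d-\nu\ln d\bigr]
 +\Bigl[\frac{\mu^2\gamma}{w}d'-\nu'\ln d'\Bigr]
 -\gamma\Bigl(w+\frac{\mu^2}{w}\Bigr).\label{eq:split}
\end{align}
Let $w_0=\mu^2\gamma/\nu'$ and $0<w\le w_0$. The two brackets on the right are
uniquely minimized on $(0,1]$ at
\[
 d(w)=\min\Bigl\{1,\frac{\nu}{\gamma(1-\mu+w)}\Bigr\},\qquad d'(w)=\frac w{w_0}.
\]
At this point, \eqref{eq:split} is an equality exactly when
\begin{equation}\label{eq:balance}
 w^2\bigl(1-d(w)\bigr)=\mu^2\bigl(1-d'(w)\bigr).
\end{equation}
The left side is continuous and nondecreasing, and it tends to $0$ as $w\downarrow0$.
The right side decreases strictly from $\mu^2$ to $0$. Hence \eqref{eq:balance} has
exactly one root $w\in(0,w_0]$. For this root, \eqref{eq:split} shows that
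$(d(w),d'(w))$ is the unique minimizer.

It remains to identify the root with $\hat w$. It equals $w_0$ if and only if
$d(w_0)=1$. This means $\gamma(1-\mu+w_0)\le\nu$, that is, $\gamma\le\varpi$, and then
both rates are zero. On $(0,w_0)$ the right side of \eqref{eq:balance} is positive, so
a root there has both rates positive. On that interval, \eqref{eq:balance} is
equivalent to
\[
 w^2\Bigl(1-\frac{\nu}{\gamma(1-\mu+w)}\Bigr)=\mu^2-\frac{\nu'w}{\gamma}.
\]
Multiplying by $1-\mu+w>0$ gives \eqref{eq:cubic}.

\section{Proof of Theorem~\ref{thm:optimal}}\label{app:optimal}
For any admissible triple, substitute $\hat u_\ell=\mu\hat v_\ell/\hat w_\ell$ and
$\hat v_\ell^2=1-\nu'\hat w_\ell/(\mu^2\gamma_\ell)$ from \eqref{eq:dhat} into
$\hat d_\ell=1-\hat u_\ell^2$ and into \eqref{eq:W}. This shows that the point
$\hat\bz$ of Lemma~\ref{lem:lagrangian} has the rates \eqref{eq:rhat}, and that the
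first sum in \eqref{eq:system} is $W(\hat\bz)$. Since $\mu\in(0,1]$, the system
\eqref{eq:system} says precisely that $\mu=\pi'(W(\hat\bz))$ and that both budgets are
exhausted.

\subsubsection*{1) Existence}
Let $\hat\bz$ minimize $J$ on the compact set $\cZ$, and put $\mu=\pi'(W(\hat\bz))$.
Then $\mu>0$ by Theorem~\ref{thm:threshold}, and $\hat\bz$ minimizes $F_\mu$ on $\cZ$
by Lemma~\ref{lem:tangent}.

We use the standard multiplier theorem \cite[Sec.~8.3, Theorem~1]{luenberger}. Let
$f,g_1,g_2$ be real convex functions on a convex set $\Omega$, with $g_1,g_2<0$ at some
point. Then a minimizer of $f$ subject to $g_1,g_2\le0$ minimizes $f+\nu g_1+\nu'g_2$
on $\Omega$ for some $\nu,\nu'\ge0$, and satisfies $\nu g_1=\nu'g_2=0$. We take
$\Omega=(0,1]^{2L}$, $f=F_\mu$, and the two budget constraints, which are strict at
zero rates. Thus $\hat\bz$ minimizes $\mathcal L$ for some $\nu,\nu'\ge0$.

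Since $F_\mu(\hat\bz)\le F_\mu(\tilde\bd,\tilde\bd)$ and $G(\hat\bd)\ge G(\tilde\bd)$,
Eq.~\eqref{eq:F} gives $\Psi(\hat\bz)\ge\Psi(\tilde\bd,\tilde\bd)>0$. So some mode has
$\hat u_\ell,\hat v_\ell>0$. Lowering either $d_\ell$ or $d'_\ell$ in that mode
strictly lowers $F_\mu$, which forces $\nu,\nu'>0$. Hence both budgets are exhausted,
$\hat\bz$ is the point of Lemma~\ref{lem:lagrangian}, and $(\mu,\nu,\nu')$ solves
\eqref{eq:system}.

\subsubsection*{2) Uniqueness}
Take any solution of \eqref{eq:system} and the corresponding $\hat\bz\in\cZ$. For every
other $\bz\in\cZ$,
\[
 J(\bz)-J(\hat\bz)\overset{(a)}{\ge}F_\mu(\bz)-F_\mu(\hat\bz)
 \overset{(b)}{\ge}\mathcal L(\bz)-\mathcal L(\hat\bz)\overset{(c)}{>}0.
\]
Step $(a)$ is Lemma~\ref{lem:tangent}, step $(b)$ holds because $\hat\bz$ exhausts both
budgets, and step $(c)$ is Lemma~\ref{lem:lagrangian}. So $\hat\bz$ is the unique
optimum. It determines $\mu=\pi'(W(\hat\bz))$. As $R>0$, some mode is active, and on
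that mode \eqref{eq:dhat} determines $\hat w_\ell$, $\nu$, and $\nu'$.

\section{Proof of Lemma~\ref{lem:cr}}\label{app:cr}
It suffices to consider the maximizer $\hat\bz$ of $\Psi$ on $\cZ$, which is the optimal
allocation for $P=0$. Theorem~\ref{thm:optimal} applies with $\mu=1$ and
$\varpi=\sqrt{\nu\nu'}$. Put $\theta=\nu/\nu'$. On an active mode, \eqref{eq:dhat}
reads $\gamma_\ell\hat d_\ell=\nu/\hat w_\ell$,
$\gamma_\ell\hat d'_\ell=\nu'\hat w_\ell$, and $\hat v_\ell=\hat w_\ell\hat u_\ell$.
Hence
\begin{equation}
 \hat w_\ell^2=\hat w_\ell^2\hat d_\ell+\hat w_\ell^2\hat u_\ell^2
 =\theta(1-\hat v_\ell^2)+\hat v_\ell^2.
\end{equation}
If $\theta<1$, then $\hat w_\ell<1$ and so $\hat r'_\ell<\hat r_\ell$ on every active
mode. This contradicts $R+C\ge R>0$. Therefore $\theta\ge1$, and
\[
 f(v)\triangleq\frac{\nu}{\sqrt{\theta(1-v^2)+v^2}}
\]
is nondecreasing on $[0,1]$. Active modes have $\gamma_\ell\hat d_\ell=f(\hat v_\ell)$.
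Inactive modes have $\gamma_\ell\hat d_\ell=\gamma_\ell\le\varpi=f(0)=f(\hat v_\ell)$.

If $\hat u_\ell>\tilde u_\ell$, the mode is active and
$f(\hat v_\ell)=\gamma_\ell\hat d_\ell<\gamma_\ell\tilde d_\ell\le\alpha$. If
$\hat u_\ell<\tilde u_\ell$, then $\tilde d_\ell<1$ and
$f(\hat v_\ell)\ge\gamma_\ell\hat d_\ell>\gamma_\ell\tilde d_\ell=\alpha$. Let
$c\in[0,1]$ be the largest $\hat v_\ell$ among modes of the first kind, or $0$ if there
are none. The monotonicity of $f$ gives
$(\hat v_\ell-c)(\hat u_\ell-\tilde u_\ell)\le0$ for all $\ell$. Consequently,
\[
 \Psi(\hat\bz)-\Psi(\tilde\bz)
 \overset{(a)}{\le}\sum_\ell\gamma_\ell\hat v_\ell(\hat u_\ell-\tilde u_\ell)
 \le c\sum_\ell\gamma_\ell(\hat u_\ell-\tilde u_\ell)
 \overset{(b)}{\le}\frac{cU}2\le\frac U2.
\]
Step $(a)$ is \eqref{eq:second} with $\bd'=\hat\bd'$, and step $(b)$ is the definition
\eqref{eq:UV}.

\section{Proof of Lemma~\ref{lem:mode}}\label{app:mode}
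A vector $\bd\in(0,1]^L$ lies in $\cS(R)$ if and only if
$\sum_\ell\ln(d_\ell/\tilde d_\ell)\ge0$. For such a vector,
\[
 \sum_\ell\gamma_\ell(u_\ell-\tilde u_\ell)
 \le\sum_\ell\Bigl[\gamma_\ell(u_\ell-\tilde u_\ell)
 +s\alpha\ln\frac{d_\ell}{\tilde d_\ell}\Bigr]
 \overset{(a)}{\le}\sum_\ell\gamma_\ell\Bigl[u_\ell-\tilde u_\ell
 +s\tilde d_\ell\ln\frac{d_\ell}{\tilde d_\ell}\Bigr]
 \le\sum_\ell\gamma_\ell q_s(\tilde d_\ell).
\]
In step $(a)$, either $\alpha=\gamma_\ell\tilde d_\ell$, or
$\alpha>\gamma_\ell\tilde d_\ell$ and $\tilde d_\ell=1$, in which case the logarithm is
nonpositive. This proves \eqref{eq:upper}.

For the source with two levels, $k\ge1$ by (Q2), $\alpha=1$, and
$\gamma_\ell\tilde d_\ell=1$ for all $\ell$. Give each mode the maximizer
$d_\ell=\tilde d_\ell e^{m_s(\tilde d_\ell)}$ from \eqref{eq:qdef}. By the choice of $k$,
\[
 \sigma\triangleq\sum_\ell\ln\frac{d_\ell}{\tilde d_\ell}=k\,m_s(x)+n\,m_s(1)
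\]
satisfies $0\le\sigma<m_s(x)<\ln(2s)$. Thus $\bd\in\cS(R)$, and
\[
 \frac U2\ge\sum_\ell\gamma_\ell(u_\ell-\tilde u_\ell)
 =\sum_\ell\gamma_\ell q_s(\tilde d_\ell)-s\sigma.
\]
This proves \eqref{eq:lower}.

\section{Proof of Corollary~\ref{cor:gap}}\label{app:gap}
\subsubsection*{1) The constant and the bound}
For $s\le1/2$ and $0<x<1$, we have
$q_s''(x)=\frac14(1-x)^{-3/2}-s^2(1+s^2x^2)^{-1/2}>0$. Hence $q_s'(x)\ge q_s(x)/x>0$,
and \eqref{eq:rho} has no solution.

Let $s>1/2$. By (Q2), $q_s$ vanishes at $0$ and $\bar x_s$ and is positive elsewhere on
$[0,1]$. So $q_s'$ vanishes at $\bar x_s$, and also at a point $\xi_s\in(0,\bar x_s)$
where $q_s$ attains $M(s)\triangleq\max_{[0,\bar x_s]}q_s>0$. By (Q1), it has no other
zero. Therefore
\begin{equation}\label{eq:max}
 \max_{[0,1]}q_s=\max\{M(s),h(s)\},
\end{equation}
and the solutions of \eqref{eq:rho} are the pairs $(s,\xi_s)$ with $M(s)=h(s)$.

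The function $M$ is continuous and tends to $0$ as $s\downarrow1/2$. It is
nondecreasing, because $\bar x_s$ increases with $s$ and
$\partial q_s(x)/\partial s=x\,m_s(x)\ge0$ for $x\le\bar x_s$. By (Q3), $h$ decreases
strictly from $h(1/2)>0$ to $0$. So $M=h$ at exactly one point $s^*$, and
\eqref{eq:max} gives $q_{s^*}\le\rho^*$ on $[0,1]$. Theorem~\ref{thm:gap} and
\eqref{eq:upper} now yield $\tilde D-D\le U\le2\rho^*\tr(\Gamma)$.

\subsubsection*{2) Sharpness}
Use the source of Lemma~\ref{lem:mode} with $(s,x)=(s^*,x^*)$. Every mode has
$q_{s^*}(\tilde d_\ell)=\rho^*$, so $U\ge2\rho^*\tr(\Gamma)-2s^*\ln(2s^*)$. Since
$\tr(\Gamma)\ge n$, we get $U/\tr(\Gamma)\to2\rho^*$ as $n\to\infty$. This quotient does
not change when $\Gamma$ is scaled to a prescribed trace. By Theorem~\ref{thm:gap}, the
gap at $P=0$ is arbitrarily close to $U$ for large finite $C$.

\section{Proof of Corollary~\ref{cor:ratio}}\label{app:ratio}
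\subsubsection*{1) The constant and the bound}
By \eqref{eq:q}, Eq.~\eqref{eq:eta} is equivalent to $h(s)+2s(1-\ln(2s))=1$. On
$[1/2,\infty)$, the left side decreases strictly from $1+h(1/2)$ to $-\infty$. So the
root $s_0$ exists and is unique, and $\eta^*=1-h(s_0)\in(0,1)$ by (Q3). Define
\[
 p(x)\triangleq q_{s_0}(x)-(1-\eta^*)\bigl(1-\sqrt{1-x}\bigr).
\]
Then $p(0)=p(1)=0$, and \eqref{eq:qprime} gives
\[
 p'(x)=\frac{\eta^*}2\Bigl(\frac1{\sqrt{1-x}}-1\Bigr)-s_0\arsinh(s_0x).
\]
As in (Q1), this derivative is strictly convex. It vanishes at $0$ and, by Rolle's
theorem, at some $\xi\in(0,1)$. It is therefore negative on $(0,\xi)$ and positive on
$(\xi,1)$, so $p\le0$ on $[0,1]$. By the definition of $V$,
\begin{equation}\label{eq:qp}
 2\sum_\ell\gamma_\ell q_{s_0}(\tilde d_\ell)
 =(1-\eta^*)V+2\sum_\ell\gamma_\ell\,p(\tilde d_\ell).
\end{equation}
Thus \eqref{eq:upper} gives $U\le(1-\eta^*)V$, and Theorem~\ref{thm:ratio} gives
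$D/\tilde D\ge\eta^*$.

\subsubsection*{2) Sharpness}
Use the source of Lemma~\ref{lem:mode} with $s=s_0$, $x=1/n$, and $n$ large. Then
$k=O(n)$, since $m_{s_0}(1/n)\to\ln(2s_0)>0$. Because $p(1)=0$ and
$n\,p(1/n)\to p'(0)=0$,
\[
 \sum_\ell\gamma_\ell\,p(\tilde d_\ell)=kn\,p(1/n)=o(n).
\]
The $n$ modes of unit variance give $V\ge2n$. Hence \eqref{eq:lower} and \eqref{eq:qp}
yield $U/V\to1-\eta^*$. This quotient does not change when $\Gamma$ is scaled. By
Theorem~\ref{thm:ratio}, the ratio $D/\tilde D$ at $P=0$ is arbitrarily close to $1-U/V$
for large finite $C$.

\end{document}
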